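\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Products of Two Primes Beyond the Conditional Bounds]{Products of Two Primes Beyond the Conditional Bounds in the Problems of Linnik and Cram\'er}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ and $q$ be coprime. Under the Generalized Riemann Hypothesis (GRH), the least prime congruent to $a$ modulo $q$ is $O\big((\varphi(q)\log q)^2\big)$, and this order of magnitude has never been lowered. We lower it for products of exactly two primes: if GRH holds and $q$ is large, then there are distinct primes $p_1,p_2$ with $p_1p_2\equiv a \pmod q$ and
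\[ p_1p_2<1.51\,\frac{(\varphi(q)\log q)^2}{\log\log q}. \]

We also pass Cram\'er's bound for short intervals. If the Riemann Hypothesis holds, then a product of two distinct primes lies in $(x,x+h]$ for some
\[ h=(1+o(1))\frac{\sqrt x\log x}{\sqrt{\log\log x}}. \]
Both results extend, with larger savings, to any fixed number $k\ge2$ of prime factors, and the expected asymptotic formula holds as soon as these thresholds are exceeded by an unbounded factor.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Call an integer an \emph{$E_k$-number} if it is a product of exactly $k$ distinct primes. For coprime $a$ and $q$, let $\pi_k(x;q,a)$ count the $E_k$-numbers $n\le x$ with $n\equiv a\pmod q$. The basic result on their distribution is classical.

\begin{theorem*}[Landau]
Fix $k\ge1$ and coprime integers $a$ and $q\ge 1$. As $x\to\infty$, we have
\[ \pi_k(x;q,a)\sim\frac{x}{\varphi(q)\log x}\cdot\frac{(\log\log x)^{k-1}}{(k-1)!}. \]
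\end{theorem*}

One would like to know how thin a progression or an interval can be while still containing an $E_k$-number. Sieve methods produce integers with \emph{at most} two prime factors in rather thin sets; for instance, Heath-Brown~\cite{HB} found one of size $O(q^{1.965})$ in every reduced class modulo $q$. Because of the parity obstruction, however, these methods do not determine the number of factors. For $E_2$-numbers, the best bounds we know of come from multiplying a prime by a small fixed prime. They therefore inherit the limits of what the Generalized Riemann Hypothesis (GRH) is known to imply about primes.

In this paper we go past two such limits, one for progressions and one for intervals. We describe them in turn.

\subsection{The Least $E_k$-Number in a Progression}
Linnik's problem asks for the least prime $p\equiv a\pmod q$. It has long been known that GRH gives $p\ll(\varphi(q)\log q)^2$, and subsequent work has concerned the constant.

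\begin{theorem*}[Bach and Sorenson,~\cite{BS}]
Assume GRH. Every reduced class modulo $q$ contains a prime $p\le(1+o(1))(\varphi(q)\log q)^2$.
\end{theorem*}

Lamzouri, Li, and Soundararajan~\cite{LLS} removed the $o(1)$ for all $q>3$. Carneiro, Milinovich, Quesada-Herrera, and Ramos~\cite{CMQR} obtained an explicit asymptotic constant below $1$. Applied to the class of $a\ell^{-1}$, where $\ell$ is the least prime not dividing $q$, these results give a product of two primes of size $O\big(\ell(\varphi(q)\log q)^2\big)$ in the class of $a$. Our first theorem reduces the order of magnitude, for every modulus and every reduced class.

\begin{theorem}\label{thm:linnik}
Fix $k\ge2$. Let $q$ be sufficiently large in terms of $k$, and assume GRH for the Dirichlet $L$-functions modulo $q$. For every $a$ coprime to $q$, there is an $E_k$-number $n\equiv a\pmod q$ with
\[ n<1.51\,(k-1)!\,\frac{(\varphi(q)\log q)^2}{(\log\log q)^{k-1}}. \]
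\end{theorem}

\subsection{$E_k$-Numbers in a Short Interval}
Cram\'er~\cite{Cr} deduced from the Riemann Hypothesis (RH) that $(x,x+c\sqrt x\log x]$ contains a prime for a suitable constant $c$. Here too only the constant has been improved. Dudek~\cite{Du} obtained $c=1+o(1)$, and Carneiro, Milinovich, and Soundararajan~\cite{CMS} obtained $c=22/25$. Intervals of smaller order have required further hypotheses, such as pair correlation of the zeros~\cite{HG}.

Without any hypothesis, Matom\"aki and Ter\"av\"ainen proved an asymptotic formula for $E_2$-numbers in intervals of length $x^{0.55+\varepsilon}$~\cite{MT1}, and they found $E_3$-numbers in intervals of length $\sqrt x(\log x)^{1.55}$~\cite{MT2}. Our second theorem treats intervals of length $o(\sqrt x\log x)$.

\begin{theorem}\label{thm:cramer}
Fix $k\ge2$. Assume GRH for the Dirichlet $L$-functions modulo $q$, and put
\[ h_0=\frac{\varphi(q)\sqrt x\log x}{(\log\log x)^{(k-1)/2}}. \]
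\begin{enumerate}
\item Let $q=1$, so that only RH is assumed, and fix $\varepsilon>0$. If $x$ is large and $h=(1+\varepsilon)\sqrt{(k-1)!}\,h_0$, then $(x,x+h]$ contains an $E_k$-number.
\item Suppose that $x\to\infty$, that $h\le x$, and that $h/h_0\to\infty$. Then, uniformly in $q$ and in $a$ coprime to $q$,
\[ \pi_k(x+h;q,a)-\pi_k(x;q,a)\sim\frac{h}{\varphi(q)\log x}\cdot\frac{(\log\log x)^{k-1}}{(k-1)!}. \]
\end{enumerate}
\end{theorem}

Thus RH yields an asymptotic formula for $E_2$-numbers in intervals where it is not known to yield a single prime.

\begin{remark}
Both theorems are conditional, and neither improves the known bounds for primes themselves; see Appendix~\ref{limits}.
\end{remark}

We count products $mp$, where $p$ is prime and $m$ runs over a set of small multipliers whose reciprocals have sum $\sigma$. Summing over $m$ multiplies the main term of the explicit formula by $\sigma$. We show that it multiplies the bound for the zeros by only $\sqrt\sigma$.

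Several ingredients are borrowed. Bounding a weighted sum over zeros by a second use of the explicit formula is the method of~\cite{BS}, and a triangular weight was used for Cram\'er's problem in~\cite{Du}. Weighting zeros by the squared modulus of a short Dirichlet polynomial comes from the work of Montgomery and Odlyzko~\cite{MO} and of Conrey, Ghosh, and Gonek~\cite{CGG} on gaps between zeros. Gaining from a small prime factor is central to the work of Matom\"aki and Radziwi\l\l~\cite{MR} and to~\cite{MT1,MT2}.

The paper is arranged as follows. Section~\ref{defs} records the explicit formula and the kernel that we use. Section~\ref{ideas} states the central estimate and reduces it to a sum over zeros. Section~\ref{estimates} bounds that sum and proves Theorem~\ref{thm:linnik}. Section~\ref{second} proves Theorem~\ref{thm:cramer}, and Appendix~\ref{limits} explains the size of the saving.

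\section{The Explicit Formula for Dirichlet $L$-Functions}\label{defs}

From now on we assume GRH for the characters modulo $q$. Implied constants are absolute until Section~\ref{multipliers}; from there on they may depend on $k$.

\subsection{Statement of the Formula}
For a character $\chi$ modulo $q$, let $\chi^*$ be the primitive character inducing it, and let $q_\chi$ be its conductor. Put $\kappa=1/4$ if $\chi$ is even and $\kappa=3/4$ if $\chi$ is odd. Put $e_\chi=1$ if $\chi$ is principal and $e_\chi=0$ otherwise. A sum over $\gamma_\chi$ runs over the nontrivial zeros $\frac12+i\gamma_\chi$ of $L(s,\chi^*)$, with multiplicity. We write
\[ \wh F(t)=\int_\RR F(u)e^{itu}\,du. \]
We use Weil's explicit formula in the following form (see \cite[Theorem 12.13]{MV} and \cite[Theorem 5.12]{IK}).

\begin{lemma}\label{lem:weil}
Let $F\colon\RR\to\CC$ be continuous, piecewise linear, and compactly supported. Then
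\begin{align*}
\sum_{\gamma_\chi}\wh F(\gamma_\chi)
&=e_\chi\big(\wh F(i/2)+\wh F(-i/2)\big)+I_\chi(F)\\
&\qquad-\sum_{r\ge2}\frac{\Lambda(r)}{\sqrt r}\Big(\chi^*(r)F(\log r)+\overline{\chi^*(r)}F(-\log r)\Big),
\end{align*}
where
\[ I_\chi(F)=\frac1{2\pi}\int_\RR\wh F(t)w_\chi(t)\,dt,\qquad
w_\chi(t)=\log\frac{q_\chi}{\pi}+\Re\frac{\Gamma'}{\Gamma}\Big(\kappa+\frac{it}2\Big). \]
\end{lemma}

By Stirling's formula,
\begin{equation}\label{eq:stirling}
w_\chi(t)\le\log\big(q(|t|+2)\big)+O(1).
\end{equation}
When $F$ is supported away from the origin, $I_\chi(F)$ is much smaller than this suggests.

\begin{lemma}\label{lem:arch}
If $F$ is as in Lemma~\ref{lem:weil} and vanishes on $(-\infty,1]$, then
\[ |I_\chi(F)|\le2\int_1^\infty|F(u)|e^{-u/2}\,du. \]
\end{lemma}
\begin{proof}
Gauss's integral for the digamma function gives
\[ w_\chi(t)=w_\chi(0)+2\int_0^\infty\frac{e^{-2\kappa u}(1-\cos tu)}{1-e^{-2u}}\,du. \]
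The integrand is nonnegative, the integral is $O(\log(|t|+2))$, and $\wh F(t)\ll_F(1+t^2)^{-1}$. We may therefore interchange the integrations in $I_\chi(F)$. Since $F(u)=0$ for $u\le0$, Fourier inversion gives
\[ I_\chi(F)=-\int_0^\infty F(u)\frac{e^{-2\kappa u}}{1-e^{-2u}}\,du. \]
It remains to note that $2\kappa\ge1/2$ and that $1-e^{-2u}>1/2$ for $u\ge1$.
\end{proof}

We will sum Lemma~\ref{lem:weil} over $\chi$. The next lemma shows that the resulting coefficients are nonnegative, even at primes dividing $q$.

\begin{lemma}\label{lem:orth}
Let $r>1$ be a power of a prime $p$, let $b$ be a reduced class modulo $q$, and put
\[ c(r,b)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\chi^*(r)\chi(b). \]
Then $0\le c(r,b)\le1$. If $p\nmid q$, then $c(r,b)=1$ when $rb\equiv1\pmod q$, and $c(r,b)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $q'$ be the largest divisor of $q$ coprime to $p$. We have $\chi^*(r)=0$ unless $\chi$ is induced by a character $\psi$ modulo $q'$, and in that case $\chi^*(r)\chi(b)=\psi(rb)$. Hence $c(r,b)$ equals $\varphi(q')/\varphi(q)$ if $rb\equiv1\pmod{q'}$, and it vanishes otherwise.
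\end{proof}

\subsection{Properties of the Kernel}
For $0<\eta\le3$, define
\[ g(u)=\max\Big(0,1-\frac{|u|}\eta\Big),\qquad\text{so that}\qquad
\wh g(t)=\frac{4\sin^2(\eta t/2)}{\eta t^2}. \]
For real $t$ we have
\begin{equation}\label{eq:kernel}
0\le\wh g(t)\ll\frac{\eta}{1+\eta^2t^2},\qquad\text{and}\qquad
\wh g(t)\ge\frac\eta2\quad\text{if }|t|\le\frac1\eta.
\end{equation}
We also put
\begin{equation}\label{eq:G}
G=\wh g(\pm i/2)=\frac{16\sinh^2(\eta/4)}{\eta},
\end{equation}
and note that $G\ge\eta$ and $G=\eta\big(1+O(\eta^2)\big)$.

\section{Main Ideas for the Proof of Theorem~\ref{thm:linnik}}\label{ideas}

In this section we introduce the weighted count behind both theorems and express it in terms of zeros.

\subsection{Setting Up the Count}
Let $a$ be coprime to $q$, let $0<\eta\le3$, and let $y\ge\max(q,250)$. Let $\MM$ be a nonempty set of positive integers, each coprime to $q$ and at most
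\[ M=\min\big(\varphi(q)/\eta,\ y^{1/4}\big). \]
Define
\[ \sigma=\sum_{m\in\MM}\frac1m,\qquad
W=\sum_{m\in\MM}\ \sum_{\substack{p\text{ prime}\\ mp\equiv a\ (\mathrm{mod}\ q)}}
\frac{\log p}{\sqrt{mp}}\,g\Big(\log\frac{mp}y\Big). \]
If $W>0$, then some product $mp\equiv a\pmod q$ lies in $(ye^{-\eta},ye^\eta)$. Our central estimate is the following.

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that, in the situation above,
\[ \left|W-\frac{G\sigma\sqrt y}{\varphi(q)}\right|\le\sqrt\sigma\Big(\log\frac q\eta+C\Big)+C. \]
\end{proposition}

We will use one property of $\MM$ twice. If $m,n\in\MM$ are distinct and congruent modulo $q$, then
\begin{equation}\label{eq:sep}
|\log m-\log n|\ge\frac{|m-n|}{M}\ge\frac qM\ge\eta.
\end{equation}

\subsection{Including the Prime Powers}
Write $\bar a$ for the inverse of $a$ modulo $q$, and set
\[ W'=\sum_{m\in\MM}\sum_{r\ge2}\frac{\Lambda(r)}{\sqrt{mr}}\,g\Big(\log\frac{mr}y\Big)c(r,m\bar a). \]
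Every nonzero term has $e^{-3}y<mr<e^3y$. By Lemma~\ref{lem:orth}, the terms in which $r$ is a prime not dividing $q$ sum to $W$. There are two other kinds of terms.

Suppose first that $r=p^j$ with $p\mid q$. For given $m$ and $p$, only $O(1)$ exponents $j$ occur. These terms contribute $O(My^{-1/2}\log q)=O(1)$.

Suppose next that $r=p^j$ with $p\nmid q$ and $j\ge2$. For given $r$, the multipliers $m$ that occur lie in one class modulo $q$, and their logarithms lie in an open interval of length $2\eta$. By~\eqref{eq:sep}, there are at most two of them. Chebyshev's estimate then bounds the contribution of these terms by
\[ \ll\frac1{\sqrt y}\sum_{\substack{p^j\le e^3y\\ j\ge2}}\log p\ll1. \]
Together, the two cases give
\begin{equation}\label{eq:pp}
W=W'+O(1).
\end{equation}

\subsection{Reducing $W'$ to a Sum over Zeros}
Define
\[ A(t,\chi)=\sum_{m\in\MM}\frac{\chi(m)}{m^{1/2+it}},\qquad
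F_\chi(u)=\sum_{m\in\MM}\frac{\chi(m)}{\sqrt m}\,g\Big(u-\log\frac ym\Big). \]
Then $\wh F_\chi(t)=\wh g(t)y^{it}A(t,\chi)$, and
\[ W'=\frac1{\varphi(q)}\sum_\chi\overline{\chi(a)}\sum_{r\ge2}\frac{\Lambda(r)}{\sqrt r}\chi^*(r)F_\chi(\log r). \]
We apply Lemma~\ref{lem:weil} to $F_\chi$. Since $\log(y/m)-\eta\ge\frac34\log y-3>1$, this function vanishes on $(-\infty,1]$. The terms $F_\chi(-\log r)$ are therefore zero, and Lemma~\ref{lem:arch} gives
\[ I_\chi(F_\chi)\ll\sum_{m\in\MM}\frac1{\sqrt m}\Big(\frac ym\Big)^{-1/2}\le\frac M{\sqrt y}\le1. \]
For the principal character, we have $\wh F_\chi(-i/2)=G\sigma\sqrt y$ and $\wh F_\chi(i/2)=Gy^{-1/2}\,\#\MM\ll1$. Consequently,
\begin{equation}\label{eq:reduce}
W'=\frac{G\sigma\sqrt y}{\varphi(q)}-Z+O(1),\qquad
Z=\frac1{\varphi(q)}\sum_\chi\overline{\chi(a)}\sum_{\gamma_\chi}\wh g(\gamma_\chi)\,y^{i\gamma_\chi}A(\gamma_\chi,\chi).
\end{equation}
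It remains to bound $Z$.

\section{Estimates for Theorem~\ref{thm:linnik}}\label{estimates}

We now show that $A$ has mean square at most about $\sigma$ at the zeros. We then choose the multipliers and finish the proof.

\subsection{The Mean Square over Nontrivial Zeros}

\begin{lemma}\label{lem:mean}
Let $0<\eta\le3$, and let $\MM$ be a nonempty set of integers in $[1,\varphi(q)/\eta]$ that are coprime to $q$. There is an absolute constant $C_1$ such that
\[ \frac1{\varphi(q)}\sum_\chi\sum_{\gamma_\chi}\wh g(\gamma_\chi)\,|A(\gamma_\chi,\chi)|^2\le\sigma\Big(\log\frac q\eta+C_1\Big). \]
\end{lemma}
\begin{proof}
Consider the test function
\[ K_\chi(u)=\sum_{m,n\in\MM}\frac{\chi(m)\overline{\chi(n)}}{\sqrt{mn}}\,g\Big(u-\log\frac nm\Big). \]
Its transform is $\wh K_\chi(t)=\wh g(t)A(t,\chi)A(-t,\overline\chi)$, which equals $\wh g(t)|A(t,\chi)|^2$ for real $t$. By GRH, every $\gamma_\chi$ is real. Hence the quantity to be bounded is the average over $\chi$ of the left side of Lemma~\ref{lem:weil} with $F=K_\chi$. We treat the three parts of the right side in turn.

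\emph{The prime powers.} Their average contribution is
\[ -\sum_{r\ge2}\sum_{m,n\in\MM}\frac{\Lambda(r)}{\sqrt{rmn}}
\left(c(r,m\bar n)\,g\Big(\log\frac{rm}n\Big)+\overline{c(r,n\bar m)}\,g\Big(\log\frac m{rn}\Big)\right). \]
This is at most $0$, by Lemma~\ref{lem:orth} and the nonnegativity of $g$.

\emph{The pole.} Only the principal character contributes. Since $\#\MM\le\varphi(q)/\eta$ and $G\ll\eta$, its contribution is
\[ \frac{2G\sigma\,\#\MM}{\varphi(q)}\ll\sigma. \]

\emph{The archimedean term.} Put $B(t)=\varphi(q)^{-1}\sum_\chi|A(t,\chi)|^2$. For any real $t_0$, orthogonality and Fourier inversion give
\begin{equation}\label{eq:parseval}
\frac1{2\pi}\int_\RR\wh g(t-t_0)B(t)\,dt
=\sum_{\substack{m,n\in\MM\\ m\equiv n\ (\mathrm{mod}\ q)}}\frac{(n/m)^{it_0}}{\sqrt{mn}}\,g\Big(\log\frac nm\Big)=\sigma.
\end{equation}
Here the terms with $m\ne n$ vanish by~\eqref{eq:sep}, whose proof uses only that $m,n\le\varphi(q)/\eta$. Combining~\eqref{eq:parseval} with the lower bound in~\eqref{eq:kernel}, we find that
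\[ \int_{|t-t_0|\le1/\eta}B(t)\,dt\ll\frac\sigma\eta. \]
We take $t_0=j/\eta$ for $j\in\mathbb Z$ and use the upper bound in~\eqref{eq:kernel}. This gives
\begin{equation}\label{eq:tail}
\int_\RR\wh g(t)B(t)\log(\eta|t|+6)\,dt\ll\sigma\sum_{j\in\mathbb Z}\frac{\log(|j|+7)}{1+j^2}\ll\sigma.
\end{equation}
As $\eta\le3$, the bound~\eqref{eq:stirling} implies that $w_\chi(t)\le\log(q/\eta)+\log(\eta|t|+6)+O(1)$. Since $\wh K_\chi\ge0$ on $\RR$, it follows from~\eqref{eq:parseval} with $t_0=0$ and from~\eqref{eq:tail} that
\[ \frac1{\varphi(q)}\sum_\chi I_\chi(K_\chi)\le\sigma\log\frac q\eta+O(\sigma). \]
Adding the three parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $\MM$ is nonempty, we have $\varphi(q)/\eta\ge1$. Thus Lemma~\ref{lem:mean} applies both to $\MM$ and to the set $\{1\}$. By the Cauchy--Schwarz inequality,
\begin{align*}
|Z|&\le\Bigg(\frac1{\varphi(q)}\sum_\chi\sum_{\gamma_\chi}\wh g(\gamma_\chi)\Bigg)^{1/2}
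\Bigg(\frac1{\varphi(q)}\sum_\chi\sum_{\gamma_\chi}\wh g(\gamma_\chi)|A(\gamma_\chi,\chi)|^2\Bigg)^{1/2}\\
&\le\sqrt\sigma\Big(\log\frac q\eta+C_1\Big).
\end{align*}
The proposition now follows from~\eqref{eq:pp} and~\eqref{eq:reduce}.
\end{proof}

\subsection{Choosing the Multipliers}\label{multipliers}
Fix $k\ge2$. For large $x$, put
\[ z=x^{1/\sqrt{\log\log x}}, \]
and let $\MM_x$ be the set of products of $k-1$ distinct primes, each at most $z$ and not dividing $q$. Its elements are at most $z^{k-1}=x^{o(1)}$. If $m\in\MM_x$ and $p>z$ is prime, then $mp$ is an $E_k$-number, and it determines both $m$ and $p$.

\begin{lemma}\label{lem:sigma}
As $x\to\infty$, we have, uniformly for $q\le x$,
\[ \sum_{m\in\MM_x}\frac1m\sim\frac{(\log\log x)^{k-1}}{(k-1)!}. \]
\end{lemma}
\begin{proof}
Since $q$ has $O(\log x)$ prime factors,
\[ \sum_{p\mid q}\frac1p\le\sum_{p\le\log x}\frac1p+O(1)\ll\log\log\log x. \]
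Mertens's theorem therefore gives
\[ s:=\sum_{p\le z,\ p\nmid q}\frac1p=\log\log x+O(\log\log\log x). \]
Expand $s^{k-1}$. The tuples of distinct primes contribute $(k-1)!\sum_{m\in\MM_x}1/m$. The other tuples, if there are any, contribute $O\big(s^{k-3}\sum_pp^{-2}\big)=o(s^{k-1})$.
\end{proof}

\subsection{The Final Estimate}
We now prove Theorem~\ref{thm:linnik}. Put
\[ X=1.51\,(k-1)!\,\frac{(\varphi(q)\log q)^2}{(\log\log q)^{k-1}},\qquad
\eta=\frac52,\qquad y=Xe^{-\eta},\qquad\MM=\MM_q. \]
We have $y=q^{2+o(1)}$, so Proposition~\ref{prop:main} applies for large $q$. By~\eqref{eq:G},
\[ Ge^{-\eta/2}=\frac{4(1-e^{-\eta/2})^2}{\eta}>0.8145. \]
Lemma~\ref{lem:sigma} gives $\sqrt{\sigma X}\sim\sqrt{1.51}\,\varphi(q)\log q$, and it also shows that $\sigma\to\infty$. Hence
\[ W\ge\big(0.8145\sqrt{1.51}-1-o(1)\big)\sqrt\sigma\log q. \]
Since $0.8145\sqrt{1.51}>1.0008$, we conclude that $W>0$ for large $q$, uniformly in $a$.

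There are therefore $m\in\MM_q$ and a prime $p$ with $mp\equiv a\pmod q$ and $e^{-5}X<mp<X$. As $m=q^{o(1)}$, the prime $p$ exceeds $z$. So $mp$ is an $E_k$-number, and Theorem~\ref{thm:linnik} is proved. \qed

\section{Proof of Theorem~\ref{thm:cramer}}\label{second}

In this section we apply Proposition~\ref{prop:main} with $\eta\to0$ and $\MM=\MM_x$.

\subsection{Existence in Short Intervals}
Let $q=1$, and let $h$ be as in part (1). Take
\[ \eta=\tfrac12\log(1+h/x)\sim\frac h{2x},\qquad y=xe^\eta, \]
so that $(ye^{-\eta},ye^\eta)=(x,x+h)$. For large $x$ we have $x^{1/4}\le1/\eta\le x^{1/2}$. Thus Proposition~\ref{prop:main} applies, and its error term is at most $(\frac12+o(1))\sqrt\sigma\log x$. By Lemma~\ref{lem:sigma}, its main term satisfies
\[ G\sigma\sqrt y\ge\eta\sigma\sqrt x\sim\frac{1+\varepsilon}2\sqrt\sigma\log x. \]
Hence $W>0$ for large $x$. The resulting product $mp\in(x,x+h)$ has $p>x/z^{k-1}>z$, so it is an $E_k$-number. This proves part (1).

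\subsection{Integers with One Large Prime Factor}
We turn to part (2). For large $x$, its hypotheses imply that $h_0\le x$. Hence $\varphi(q)\le\sqrt x$, and so $q\le x$.

Every $E_k$-number in $(x,x+h]$ has a prime factor exceeding $z$, because $z^k<x$. Among those congruent to $a$ modulo $q$, let $N_1$ count the ones with exactly one such factor, and let $N_2$ count the rest. Then $N_1$ is the number of pairs $(m,p)$, with $m\in\MM_x$ and $p$ prime, for which $mp\in(x,x+h]$ and $mp\equiv a\pmod q$.

Choose
\[ \eta=\frac{\sqrt{hh_0}}x. \]
Then $\eta x=o(h)$ and $h_0=o(\eta x)$. In particular, $\eta\to0$ and $\eta\ge x^{-1/2}$. Since $h\le x$, we also have
\[ \frac{\varphi(q)}\eta\ge\varphi(q)\sqrt{\frac x{h_0}}\ge\frac{x^{1/4}}{\sqrt{\log x}}\ge z^{k-1}. \]
Proposition~\ref{prop:main} therefore applies for every $y\in[x,3x]$. By Lemma~\ref{lem:sigma}, the ratio of its error term to its main term is
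\[ \ll\frac{\varphi(q)\log x}{\eta\sqrt{\sigma x}}\ll\frac{h_0}{\eta x}=o(1). \]
We have $G\sim\eta$, and every nonzero term of $W$ has $mp\sim y$ and $\log p\sim\log x$. It follows that, uniformly for $y\in[x,3x]$,
\begin{equation}\label{eq:local}
\sum_{m\in\MM_x}\ \sum_{\substack{p\text{ prime}\\ mp\equiv a\ (\mathrm{mod}\ q)}}g\Big(\log\frac{mp}y\Big)\sim\frac{\sigma\,\eta y}{\varphi(q)\log x}.
\end{equation}

Now put $y_j=xe^{j\eta}$ and $J=\lfloor\eta^{-1}\log(1+h/x)\rfloor$. The translates of $g$ by integer multiples of $\eta$ sum to $1$. Hence, for every $n\ge1$,
\[ \sum_{j=1}^{J-1}g\Big(\log\frac n{y_j}\Big)\le\mathbf 1_{(x,x+h]}(n)\le\sum_{j=0}^{J+1}g\Big(\log\frac n{y_j}\Big). \]
Over either range of $j$, summing the geometric series gives
\[ \sum_j\eta y_j=(1+O(\eta))h+O(\eta x)\sim h. \]
Applying~\eqref{eq:local} to each $y_j$, we obtain
\begin{equation}\label{eq:N1}
N_1\sim\frac{\sigma h}{\varphi(q)\log x}.
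\end{equation}

\subsection{The Final Estimate}
An integer counted by $N_2$ has the form $mr$, where $m$ is a product of at most $k-2$ primes $p\le z$ not dividing $q$, and $r$ has no prime factor $p\le z$.

Fix $m$. Then $r$ lies in a single class modulo $q$, so we may write $r=r_0+q\nu$, with $\nu$ running over at most $h/(mq)+1$ consecutive integers. The variable $\nu$ avoids one class modulo each prime $p\le z$ not dividing $q$. By the large sieve \cite[Theorem 7.14]{IK}, the number of choices for $r$ is
\[ \ll\Big(\frac h{mq}+z^2\Big)\Bigg(\sum_{\substack{d\le z\\ (d,q)=1}}\frac{\mu(d)^2}{\varphi(d)}\Bigg)^{-1}\ll\frac h{m\,\varphi(q)\log z}. \]
In the second step we used the standard lower bound $(\varphi(q)/q)\log z$ for the sum over $d$, together with $h/(mq)\ge x^{1/2-o(1)}\ge z^2$.

The reciprocals of the possible $m$ have sum $O\big((\log\log x)^{k-2}\big)$. By the definition of $z$, it follows that
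\[ N_2\ll\frac{h\,(\log\log x)^{k-3/2}}{\varphi(q)\log x}. \]
By~\eqref{eq:N1} and Lemma~\ref{lem:sigma}, this is $o(N_1)$, and $N_1$ has the asymptotic value claimed in part (2). This completes the proof of Theorem~\ref{thm:cramer}. \qed

\appendix
\section{Notes on the Size of the Saving}\label{limits}

Our gain over the classical argument is the factor $\sqrt\sigma$, and weighting the multipliers does not increase it. With nonnegative weights $b_m$, the main term would be proportional to $\sum b_m/m$, and the diagonal sum in~\eqref{eq:parseval} would become $\sum b_m^2/m$. By the Cauchy--Schwarz inequality,
\[ \sum_{m\in\MM}\frac{b_m}m\le\sqrt\sigma\Bigg(\sum_{m\in\MM}\frac{b_m^2}m\Bigg)^{1/2}, \]
with equality for constant weights.

Nor do we lose anything by keeping the multipliers small. The reciprocals of all $E_{k-1}$-numbers up to $x$ have a sum with the same asymptotic value as in Lemma~\ref{lem:sigma}.

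The constant $1.51$ comes from the triangular kernel: it is an upper bound for $e^\eta/G^2$ at $\eta=5/2$. We have not tried to optimize the kernel as in~\cite{CMQR,CMS}.

Finally, when $k=1$ the only multiplier is $m=1$. Then $\sigma=1$, and Proposition~\ref{prop:main} recovers the classical orders of magnitude $(\varphi(q)\log q)^2$ and $\sqrt x\log x$ without improving them.

\end{document}
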